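# Elliptic and automorphic parameterisations of the Zamolodchikov tetrahedron equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhanov, Mangazeev, Okada and Sergeev parameterised the weights in Zamolodchikov's tetrahedron equation by elliptic functions in the four-parameter limit where the tetrahedron becomes a prism. We prove the converse: in any gauge, every elliptic family with at least four parameters is prismatic. We construct an elliptic family of non-degenerate tetrahedra with three parameters, which is therefore the maximum. Finally, we uniformise the full five-parameter equation by automorphic functions on the complex 5-ball. Its parameter variety is of general type, so no parameterisation of it can be meromorphic in a rapidity ranging over $\mathbb C$.

## 1. Introduction

### 1.1 The model

For angles $\theta_1,\theta_2,\theta_3$ and $\{j,k,l\}=\{1,2,3\}$, put
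$$\alpha_0=\tfrac12(\theta_1+\theta_2+\theta_3-\pi),\qquad \alpha_j=\theta_j-\alpha_0,\qquad t_i^2=\tan(\alpha_i/2),$$
$$w_0^\pm=1\pm t_0t_1t_2t_3,\qquad w_j^\pm=t_0t_j\pm t_kt_l .$$
In tensor products of Pauli matrices, the table of vertex weights in [SMS, BMOS] reads
$$\begin{aligned}2R(\theta_1,\theta_2,\theta_3)={}&w_0^+III+w_0^-ZZZ+w_1^+IYY-w_1^-ZXX\\&+w_2^+YIX+w_2^-XZY+w_3^+XXI-w_3^-YYZ.\end{aligned}\tag{1}$$
The four matrices
$$R_{123}(\theta_1,\theta_2,\theta_3),\quad R_{145}(\theta_1,\theta_4,\theta_5),\quad R_{246}(\pi-\theta_2,\theta_4,\theta_6),\quad R_{356}(\theta_3,\pi-\theta_5,\theta_6)\tag{2}$$
satisfy the tetrahedron equation
$$R_{123}R_{145}R_{246}R_{356}=R_{356}R_{246}R_{145}R_{123}$$
when all $t_i>0$ and $\theta_1,\theta_2,\theta_3,\pi-\theta_4,\pi-\theta_5,\theta_6$ are the internal dihedral angles of a Euclidean tetrahedron [Z, B, SMS]. This convention is that of [SMS, (6.2)–(6.4)].

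Call the faces $a,b,c,d$, so that the edges $1,\dots,6$ are $ab,ac,bc,ad,bd,cd$. Let $n_a,n_b,n_c,-n_d$ be the outward unit normals. Then $n_x\cdot n_y=\cos\varphi_{xy}$, where $\varphi=\pi-\theta_j$ on the first five edges and $\varphi_{cd}=\theta_6$. The angles, which we allow to be complex, obey the single constraint
$$\det(\cos\varphi_{xy})_{4\times4}=0\qquad(\varphi_{xx}=0).\tag{3}$$
Put $s_{xy}=\sin\varphi_{xy}$ and $\Delta_{xyz}=\det(n_x,n_y,n_z)$. At each vertex $v=xyz$, with its own $\alpha_i$,
$$\Delta_v^2=4\sin\alpha_0\sin\alpha_1\sin\alpha_2\sin\alpha_3.\tag{4}$$
A family of angles is *prismatic* if some $\Delta_v$ vanishes identically. This means that three faces are parallel to a line. Up to relabelling and reorienting the faces, it is the condition $\theta_1+\theta_2+\theta_3\equiv\pi \pmod{2\pi}$.

### 1.2 Previous results

Korepanov [K] used elliptic functions to construct the solution later identified as the static limit. Bazhanov, Mangazeev, Okada and Sergeev [BMOS] proved that, on the four-parameter prismatic family, all the weights (2) become elliptic functions after a gauge transformation. To my knowledge this is the strongest elliptic parameterisation known for this equation. The elliptic weights of [MS] solve a different, "modified" equation.

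For all five parameters, von Gehlen, Pakuliak and Sergeev [GPS, §4.2] express the weights, in another gauge, through radicals of cross-ratios of eight points of $\mathbb P^1$. We use this eight-point description throughout.

### 1.3 New results

Two $8\times8$ matrices are *gauge equivalent* if they agree up to a nonzero scalar and conjugation by some $G_1\otimes G_2\otimes G_3$ with $G_i\in GL_2(\mathbb C)$.

**Definition.** A *meromorphic family* consists of four matrices $M_v(u,\lambda)$, meromorphic on $\mathbb C\times B$ for a polydisc $B$, with the following property. On some nonempty connected open set there are holomorphic angles $\theta(u,\lambda)$ satisfying (3) such that:

- at each point, each $M_v$ is gauge equivalent to the corresponding matrix in (2), for some choice of the roots $t_i$;
- $\partial_u\theta\not\equiv0$, and no $\sin\theta_j$ vanishes identically.

The *number of parameters* is the generic rank of $\theta$. The family is *elliptic* if the $M_v$ are doubly periodic in $u$, with periods holomorphic in $\lambda$.

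The gauges may depend arbitrarily on the parameters and on the vertex. Only one elliptic variable is required, whereas [BMOS] has three. Rational and trigonometric parameterisations are included, by substituting an elliptic function for the rational variable.

**Theorem 1.** *Every elliptic family with at least four parameters is prismatic.*

Thus the hypothesis of the theorem of [BMOS] is necessary as well as sufficient. The number four is sharp.

**Theorem 2.** *Take Jacobi functions of modulus $\kappa=\cos\chi$, where $0<\chi<\pi/2$. For $0<u,v<\mathbf K(\kappa)$, the formulas*
$$\theta_1=\operatorname{am}u+\operatorname{am}v,\qquad\cos\theta_2=\kappa\operatorname{sn}u,\qquad\cos\theta_3=\kappa\operatorname{sn}v,$$
$$\theta_4=\pi-\theta_2,\qquad\theta_5=\pi-\theta_3,\qquad\theta_6=\pi-2\chi$$
*define a three-parameter family of non-degenerate, mirror-symmetric tetrahedra. After one diagonal gauge transformation in space 1, all weights in the tetrahedron equation are elliptic functions of both $u$ and $v$, with a common period lattice.*

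Hence the largest number of parameters of a non-prismatic elliptic family is exactly three.

For the full equation, let $M_{0,8}$ be the moduli space of eight distinct ordered points of $\mathbb P^1$. Let $\mathcal T$ be a smooth projective model of its cover obtained by adjoining the six $s_{xy}$ (see §2.2).

**Theorem 3.**

*(a) With no restriction on the five parameters and no gauge transformation, the weights (2) are rational functions of the theta constants of a hyperelliptic curve of genus three. They extend to single-valued meromorphic functions on the unit ball in $\mathbb C^5$. These functions are invariant under a lattice in $PU(5,1)$ and satisfy the tetrahedron equation identically.*

*(b) The variety $\mathcal T$ is of general type. No meromorphic family, periodic or not, has five parameters.*

Part (a) follows quickly from the eight-point description and classical theorems of Thomae and Deligne–Mostow. The main work is Theorem 1. Its zero count is in the spirit of the argument of Freitag and Salvati Manni [FS] for curves on the perfect-cuboid surface.

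## 2. Preliminaries

### 2.1 Gauge invariants

**Lemma 4.** *There are rational functions of an $8\times8$ matrix whose values, on any matrix gauge equivalent to $R(\theta_1,\theta_2,\theta_3)$ with generic angles, are $e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}$ and $\pm\Delta$.*

*Proof.* Use $\operatorname{End}\mathbb C^2=\mathbb C\oplus\mathfrak{sl}_2$ to write $M=\sum_JM_J$, where $M_J$ is traceless in the factors $J\subset\{1,2,3\}$ and scalar in the others. Traces of products of the $M_J$ are invariant under conjugation by $G_1\otimes G_2\otimes G_3$.

Take $M=2\mu R$. By (1), the traces of $M_\emptyset$, $M_{kl}^2$, $M_{jk}M_{jl}M_{123}$ and $M_{23}M_{13}M_{12}M_{123}$ are nonzero constant multiples of
$$\mu w_0^+,\qquad(\mu w_j^+)^2,\qquad\mu^3w_j^-w_k^+w_l^+,\qquad\mu^4w_0^-w_1^+w_2^+w_3^+ .$$
Since $\theta_1=\alpha_0+\alpha_1=\pi-\alpha_2-\alpha_3$,
$$\tan\frac{\theta_1}2=\frac{t_0^2+t_1^2}{1-t_0^2t_1^2}=\frac{w_2^+w_3^++w_2^-w_3^-}{w_0^-w_1^+-w_0^+w_1^-},$$
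$$\pm\frac{\Delta}{\sin\theta_1}=\frac{4t_0t_1t_2t_3}{(1-t_0^2t_1^2)(1-t_2^2t_3^2)}=\frac{(w_0^+)^2-(w_0^-)^2}{(w_0^+)^2-(w_1^+)^2}.$$
Both expressions are rational in the listed traces and independent of $\mu$. For the first, multiply numerator and denominator by $w_2^+w_3^+$. Permuting indices gives $\theta_2$ and $\theta_3$. ∎

### 2.2 Eight points

Identify $\mathbb C^3$ with $\mathfrak{sl}_2$, with scalar product $\frac12\operatorname{tr}(nm)$. A unit vector is determined by its two eigenlines $x,x'\in\mathbb P^1$:
$$n_x=\frac1{x-x'}\begin{pmatrix}x+x'&-2xx'\\2&-x-x'\end{pmatrix}.$$
The four normals thus give eight points $a,a',\dots,d,d'$, and rotations act on them by Möbius maps. Direct computation gives
$$\sin^2\frac{\varphi_{ab}}2=\frac{(a-b)(a'-b')}{(a-a')(b-b')},\qquad\cos^2\frac{\varphi_{ab}}2=\frac{(a-b')(a'-b)}{(a-a')(b'-b)},\tag{5}$$
$$s_{ab}^2=-4\,\frac{(a-b)(a-b')(a'-b)(a'-b')}{(a-a')^2(b-b')^2},\tag{6}$$
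$$\Delta_{abc}=\text{const}\cdot\det\left[\frac{(1,\ x+x',\ xx')}{x-x'}\right]_{x=a,b,c}.\tag{7}$$
In particular, the eight points are distinct when all $s_{xy}\neq0$. In a coordinate with $a=\infty$ and $a'=0$,
$$s_{ab}^2=\frac{-4bb'}{(b-b')^2},\qquad\cos\varphi_{bc}-\cos\varphi_{ab}\cos\varphi_{ac}=\frac{-2(bb'+cc')}{(b-b')(c-c')}.\tag{8}$$

Conversely, suppose that all $e^{i\varphi_{xy}}$ and one nonzero $\Delta_{abc}$ are meromorphic functions on a connected manifold, and that (3) holds. Take $n_a=(0,0,1)$ and $n_b=(s_{ab},0,\cos\varphi_{ab})$. Then $n_c$ and $n_d$ are determined by linear equations. So the eight points and all the $\Delta_v$ are meromorphic.

### 2.3 Holomorphic forms

Let $\mathcal V$ be a smooth projective model of the threefold (4), with coordinates $e^{i\theta_1},e^{i\theta_2},e^{i\theta_3},\Delta$. Put
$$\Omega_{abc}=\frac{\mathrm d\varphi_{ab}\wedge\mathrm d\varphi_{ac}\wedge\mathrm d\varphi_{bc}}{\Delta_{abc}},\qquad\omega_{ab}=\Omega_{abc}\wedge\frac{\mathrm d\varphi_{ad}\wedge\mathrm d\varphi_{bd}}{\Delta_{abd}} .$$

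**Lemma 5.** *The form $\Omega_{abc}$ is holomorphic on $\mathcal V$. The forms $\omega_{ab}$ and $e^{i\varphi_{ab}}\omega_{ab}$ are holomorphic on $\mathcal T$.*

*Proof.* A square-integrable rational form of top degree has no poles. On the cylinder $\mathbb C/2\pi\mathbb Z$ let $f(\alpha)=1/|\sin\alpha|$ and $g=f*f$. For fixed $\theta_1=\alpha_0+\alpha_1$, use $\alpha_0,\alpha_2$ as coordinates. By (4),
$$\int|\Delta|^{-2}\,\mathrm d^2\theta_2\,\mathrm d^2\theta_3=\text{const}\cdot g(\theta_1)g(\pi-\theta_1)=\text{const}\cdot g(\theta_1)^2 .$$
It therefore suffices to show that $\int g^2$ and $\int e^{2|\operatorname{Im}\theta|}g^4$ are finite.

The function $F=e^{|\operatorname{Im}\alpha|/2}f$ lies in $L^{4/3}\cap L^{8/5}$. Young's inequality gives $F*F\in L^2\cap L^4$. Since $e^{|\operatorname{Im}\theta|/2}g\le F*F$, both integrals converge. ∎

## 3. Proof of Theorem 3

**(a)** Work with germs at a Euclidean tetrahedron. Let $\mathcal F$ be the field generated over $\mathbb C$ by the square roots of all cross-ratios of the eight points. We first show that all weights lie in $\mathcal F$.

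By (5), $\mathcal F$ contains every $e^{i\theta_j/2}$, and hence every $e^{i\alpha_i}$ and $t_i^2$. So it suffices to treat the products $t_0t_j$. After permuting the arguments of a vertex, relabelling faces and reversing a normal if necessary, we may take $j=1$ and arguments
$$(\theta_1,\theta_2,\theta_3)=(\pi-\varphi_{bc},\ \pi-\varphi_{ab},\ \pi-\varphi_{ac}).$$
We have
$$t_0t_1=\frac{\sqrt{\sin\alpha_0\sin\alpha_1}}{\cos\frac{\theta_1}2+\sin\frac{\theta_2+\theta_3}2},\qquad-2\sin\alpha_0\sin\alpha_1=\cos\theta_1+\cos(\theta_2+\theta_3).\tag{9}$$
In the coordinate of (8),
$$\sin\alpha_0\sin\alpha_1=-\left(1\pm\sqrt{\frac bc\cdot\frac{b'}{c'}}\right)^{2}\frac cb\cdot\frac b{b-b'}\cdot\frac{c'}{c-c'} .$$
Each displayed fraction is a cross-ratio, so $t_0t_1\in\mathcal F$.

Consider the genus-three curve branched at the eight points. Thomae's formula [M, Ch. IIIa, §8] attaches a theta constant $\vartheta_I$ to each partition $I\sqcup I^c$ of the points into two quadruples. Up to a factor independent of $I$, the power $\vartheta_I^8$ is the product of the squared differences within $I$ and within $I^c$. Given four points $p,q,r,s$, split the other four into pairs $V,W$. Cancelling common factors gives
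$$\sqrt{\frac{(p-q)(r-s)}{(p-s)(r-q)}}=\zeta\,\frac{\vartheta_{pqV}\,\vartheta_{pqW}}{\vartheta_{psV}\,\vartheta_{psW}},\qquad\zeta^8=1 .$$
This proves the first assertion.

Next apply the theorem of Deligne and Mostow [DM] with eight weights $\frac14$ (see also [MT]). It identifies the space of 8-tuples in which no four points coincide, modulo $PGL_2$, with the quotient of the 5-ball by a lattice $\Gamma$. The quotient map is unramified over $M_{0,8}$. Over each divisor $p=q$ it has ramification index $(1-\frac14-\frac14)^{-1}=2$.

Every cross-ratio therefore has even divisor on the ball. As the ball is simply connected, it has a meromorphic square root there. The group $\Gamma$ acts on these finitely many roots by signs, so a subgroup of finite index fixes all the weights. The tetrahedron equation holds on an open set of real tetrahedra, and hence everywhere by analytic continuation.

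**(b)** By Lemma 5, applied to each edge, every $e^{i\varphi_{xy}}$ is a ratio of holomorphic 5-forms on $\mathcal T$. So the canonical map is generically finite, and $\mathcal T$ is of general type.

Suppose a meromorphic family has five parameters. After slicing, $\dim B=4$. The three angles at each vertex are independent. Lemma 4 and §2.2 therefore give a meromorphic map $\mathbb C\times B\dashrightarrow\mathcal T$ of rank five.

By Kobayashi and Ochiai [KO], a meromorphic map of rank $n$ from the complement of a proper analytic subset into an $n$-dimensional projective manifold of general type extends meromorphically across that subset. So our map extends to $\mathbb P^1\times B$. The pullback of $\omega_{ab}$ is then a nonzero holomorphic top form on $\mathbb P^1\times B$. No such form exists. ∎

## 4. Proof of Theorem 2

Take
$$n_a=(-\operatorname{sn}u,\operatorname{cn}u,0),\qquad n_b=(-\operatorname{sn}v,-\operatorname{cn}v,0),$$
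$$n_c=(\cos\chi,0,\sin\chi),\qquad n_d=(-\cos\chi,0,\sin\chi).$$
These have the required scalar products. They satisfy the positive relation
$$\operatorname{cn}v\;n_a+\operatorname{cn}u\;n_b+\frac{\sin\theta_1}{2\kappa}(n_c-n_d)=0,$$
so $n_a,n_b,n_c,-n_d$ are the outward normals of a tetrahedron. It is symmetric under reflection of the third coordinate.

Let $\mathcal E$ be the field of meromorphic functions of $(u,v)\in\mathbb C^2$ and of $\chi$ in a small disc that are periodic in $u$ and in $v$ under some finite-index sublattice of $4\mathbf K\mathbb Z+4i\mathbf K'\mathbb Z$. An element with even divisor is a square in $\mathcal E$, because it has a meromorphic square root that is periodic up to sign.

**The vertices 356 and 246.** At 356, the $\alpha_i$ are $\theta_3-\chi,\ \chi,\ \chi,\ \pi-\chi-\theta_3$. So $t_0^2$ and $t_3^2$ are Möbius functions of $e^{i\theta_3}=\kappa\operatorname{sn}v+i\operatorname{dn}v$. Their zeros and poles lie where $\cos\theta_3=\pm\kappa$, that is, where $\operatorname{cn}v=0$. There $\partial_v\theta_3=-\kappa\operatorname{cn}v$ has a simple zero, so these zeros and poles are double. Hence all $t_i\in\mathcal E$. The same argument applies at 246, with $\pi-\theta_2$ in place of $\theta_3$.

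**The vertex 123.** The functions $e^{i\operatorname{am}u}$ and $e^{i\theta_2}$ have order $\pm1$ at each pole of $\operatorname{sn}u$, and order zero elsewhere. The same holds in $v$. So each $e^{2i\alpha_i}$ has even divisor, and $e^{i\alpha_i},t_i^2\in\mathcal E$. Moreover,
$$(t_0t_1)^2=\frac{4e^{i\theta_1}\sin\alpha_0\sin\alpha_1}{(1+e^{i\alpha_0})^2(1+e^{i\alpha_1})^2}.\tag{10}$$
From (9) and (4),
$$2\sin\alpha_0\sin\alpha_1=\operatorname{dn}u\operatorname{dn}v-\operatorname{cn}u\operatorname{cn}v+\sin^2\!\chi\,\operatorname{sn}u\operatorname{sn}v,$$
$$4\prod_i\sin\alpha_i=\sin^2\!\chi\,\sin^2\theta_1.\tag{11}$$

Along a pole of $\operatorname{sn}u$ or $\operatorname{sn}v$, the product $\sin\alpha_0\sin\alpha_1$ has a simple pole and $e^{i\theta_1}$ has order $\pm1$. So the numerator of (10) has even order there.

By (11), any other component of the divisor of that numerator is a zero of $\sin\theta_1$. This zero is simple, since $\partial_u\theta_1=\operatorname{dn}u$ does not vanish identically on it. As $\alpha_0+\alpha_1=\theta_1$, both $\sin\alpha_0$ and $\sin\alpha_1$ vanish there. By (11), their product has order exactly two.

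Hence $t_0t_1\in\mathcal E$. Formula (11) and the analogue of (10) then give $t_2t_3\in\mathcal E$. With $\eta=t_0t_2$, it follows that $\eta^2\in\mathcal E$ and
$$t_0t_2,\ t_0t_3,\ t_1t_2,\ t_1t_3\in\eta\,\mathcal E .$$
By (1), these four products give exactly the entries that change the spin in space 1.

**The vertex 145.** Its variables are $(t_1,t_0,t_3,t_2)$ in terms of those of 123. So the same conclusions hold with the same $\eta$.

Conjugating space 1 by $\operatorname{diag}(1,\eta)$ now puts every weight in $\mathcal E$ and preserves the tetrahedron equation. ∎

## 5. Proof of Theorem 1

Suppose that an elliptic family has at least four parameters and that no $\Delta_v$ vanishes identically. We derive a contradiction.

### 5.1 Four vector fields

Choose a generic point, at which all $s_{xy}$ and $\Delta_v$ are nonzero. Slice $B$ so that $\dim B=3$ and $\theta$ is an immersion there. Rescale the periods to $1,\tau(\lambda)$, and let $\mathcal C\to B$ be the resulting family of elliptic curves.

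The derivative of (3) in $\varphi_{cd}$ is $\pm2s_{cd}\Delta_{abc}\Delta_{abd}\ne0$, and similarly for the other angles. So any five angles are local coordinates on (3). The image of $\theta$ is a hypersurface in (3). The pullback of $\Omega_v$ vanishes exactly when the conormal of this hypersurface is a combination of the three $\mathrm d\varphi$ at $v$. It follows that:

$(*)$ At most two of the $\Omega_v$ pull back to zero. If $\Omega_{abc}$ and $\Omega_{abd}$ both do, then $\varphi_{ab}$ is constant.

Every nonconstant angle thus belongs to a vertex whose three angles are independent. By Lemma 4 and §2.2, the $e^{i\varphi_{xy}}$, the $\Delta_v$ and the eight points are meromorphic on $\mathcal C$. By Lemma 5 and Hartogs' theorem, the $\Omega_v$ are holomorphic on $\mathcal C$. From now on the argument is symmetric under permutations of the faces and under $x\leftrightarrow x'$.

Put $\nu=\mathrm du\wedge\mathrm d\lambda_1\wedge\mathrm d\lambda_2\wedge\mathrm d\lambda_3$. Define a holomorphic vector field $\xi_a$ on $\mathcal C$ by
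$$(\xi_af)\,\nu=\mathrm df\wedge\Omega_{bcd},$$
and define $\xi_b,\xi_c,\xi_d$ likewise. Let $Q_x$ be the set of six points other than $x,x'$. Then $\xi_x$ annihilates every cross-ratio of $Q_x$.

Call a function *fibre-constant* if it is independent of $u$. Every holomorphic vector field $h\partial_u+\sum h_j\partial_{\lambda_j}$ on $\mathcal C$ has fibre-constant coefficients. Indeed, the $h_j$ and then $\partial_uh$ are entire elliptic functions of $u$, and $h(u+1)=h(u)$ forces $\partial_uh=0$.

Shrinking $B$ when necessary, we assume that the zeros and poles of the finitely many functions used below lie on disjoint *sections* $E=\{u=\sigma(\lambda)\}$. Write $\operatorname{ord}$ for the order along $E$. A nonzero function without poles is fibre-constant and has no zeros.

The function $\xi_x(u-\sigma)$ depends only on $\lambda$. Call $\xi_x$ *tangent* to $E$ if this function is zero, and *transversal* otherwise. Writing $f=(u-\sigma)^m\cdot\text{unit}$, we obtain:

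$(**)$ The function $\xi_x\log f$ has a simple pole on $E$ if $\xi_x$ is transversal and $\operatorname{ord}f\ne0$. Otherwise it is regular on $E$.

In particular, if $\xi_x$ is transversal, all cross-ratios of $Q_x$ have order zero. We then say that the points of $Q_x$ *stay distinct* on $E$.

### 5.2 Splits

We use the standard description of the boundary of $\overline M_{0,8}$. Its components are indexed by *splits* $S|S^c$ of the eight points, with at least two points on each side. Let $L_S\ge0$ be the multiplicity of $E$ in the pullback of that component. The splits with $L_S>0$ are the internal edges of a tree whose leaves are the eight points.

For a regular function $F$ on $M_{0,8}$, let $o_S(F)$ be its order in $\varepsilon$ when the points of $S$ are multiplied by $\varepsilon$. Then
$$\operatorname{ord}F\ge\sum_SL_S\,o_S(F),$$
with equality if $F$ is a Laurent monomial in differences of points.

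Let $m_x=|S\cap\{x,x'\}|$. Call two faces $x,y$ *opposite* if $\{m_x,m_y\}=\{0,2\}$. The row $x$ of (7) has orders $(0,0,0)$, $(0,0,1)$ or $(-1,0,1)$ according as $m_x=0,1,2$. So (6) and (7) give
$$o_S(s_{xy}^2)=\begin{cases}1&m_x=m_y=1,\\-2&x,y\text{ opposite},\\0&\text{otherwise},\end{cases}\qquad o_S(\Delta_{xyz})\ge\begin{cases}1&m_x=m_y=m_z=1,\\-1&\text{two of }x,y,z\text{ opposite},\\0&\text{otherwise}.\end{cases}\tag{12}$$
Since $s_{xy}$ is meromorphic on $\mathcal C$, **the order of $s_{xy}^2$ on every section is even.**

Put $[x;p,q]=(x-p)(x-q)/(p-q)$. For fixed $p,q$ we have
$$\mathrm dx=[x;p,q]\;\mathrm d\log\frac{x-p}{x-q}.\tag{13}$$
Let $Q$ be a set of at least three of the points, with $x\notin Q$. Call $p,q\in Q$ *adapted* to $x$ if the path from $p$ to $q$ passes through the vertex nearest to $x$ of the subtree spanned by $Q$. Then any side of a split of the tree that contains $x$ and meets $Q$ contains $p$ or $q$.

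Choose $p,q\in Q_x$ adapted to $x$, and $\bar p,\bar q\in Q_x$ adapted to $x'$. Set
$$U_x=\frac{[x;p,q]\,[x';\bar p,\bar q]}{(x-x')^2}.$$
For each split of the tree, adaptedness gives
$$o_S(U_x)=\begin{cases}1&m_x=1,\\-2&\text{one side is }\{x,x'\},\\0&\text{otherwise}.\end{cases}\tag{14}$$

### 5.3 The case where all four $\xi_x$ are nonzero

Use a coordinate on $\mathbb P^1$ in which three points of $Q_x$ are constants. Then $\xi_x$ annihilates all of $Q_x$. Define
$$N_x=\frac{(\xi_xx)(\xi_xx')}{(x-x')^2}.$$
This does not depend on the choice of such a coordinate.

**Step 1: $N_x\ne0$.**

Take $x=a$. Since $\theta$ is generically an immersion, $\xi_aa$ and $\xi_aa'$ are not both zero. Suppose that $\xi_aa'=0$ and $\xi_aa\neq0$. For $p,q\in Q_a$ put
$$f_{pq}=\xi_a\log\frac{a-p}{a-q}=\frac{\xi_aa}{[a;p,q]} .$$
This is also the logarithmic derivative of a cross-ratio of $a,p,q$ and a third point of $Q_a$.

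Suppose $f_{pq}$ has a pole on $E$. By $(**)$ the pole is simple, the seven points $Q_a\cup\{a'\}$ stay distinct, and $a$ collides with $p$ or $q$, say $p$. The only split is $\{a,p\}$, and its multiplicity $L$ is even by (12). For $r,s\ne p$ we get $\operatorname{ord}f_{rs}=L-1\ge1$.

Thus $f_{pq}f_{rs}$ is fibre-constant whenever $p,q,r,s$ are distinct. It follows that every cross-ratio $f_{pq}/f_{pr}$ is fibre-constant. So the seven points $Q_a\cup\{a\}$ are fibre-constant.

Since $\partial_u\theta\not\equiv0$, the point $a'$ is a nonconstant elliptic function of $u$, say of degree $n$. By (6), it takes each of the six values in $Q_a$ only with even multiplicity. Its total ramification is therefore at least $3n$. Riemann–Hurwitz gives $2n$, a contradiction.

**Step 2: the function**
$$\Theta=\prod_xN_x\,\prod_v\Delta_v\Big/\prod_{xy}s_{xy}^2$$
**has no poles.** The products run over the four faces, four vertices and six edges.

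Fix a section $E$. By (13), $N_x$ is $U_x$ times two logarithmic derivatives. So $(**)$ gives
$$\operatorname{ord}N_x\ge\operatorname{ord}U_x-\ell_x .$$
Here $\ell_x=0$ if $\xi_x$ is tangent. If $\xi_x$ is transversal, $\ell_x$ is the number of points among $x,x'$ that collide with a point of $Q_x$.

Combining this with (12) and (14),
$$\operatorname{ord}\Theta\ge\sum_SL_S\,e_S-\sum_x\ell_x,$$
where $e_S$ is given by the following table. It lists all splits up to symmetry.

| $(m_x)$ | 2000 | 1100 | 2100 | 1110 | 2200 | 2110 | 1111 |
|---|---|---|---|---|---|---|---|
| $\sum o_S(U_x)$ | −2 | 2 | 1 | 3 | 0 | 2 | 4 |
| lower bound for $\sum o_S(\Delta_v)$ | −3 | 0 | −3 | 1 | −4 | −2 | 4 |
| $-\sum o_S(s_{xy}^2)$ | 6 | −1 | 4 | −3 | 8 | 1 | −6 |
| total $e_S$ | 1 | 1 | 2 | 1 | 4 | 1 | 2 |

If all $\ell_x=0$, then $\operatorname{ord}\Theta\ge0$, and the inequality is strict if any split occurs.

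Otherwise we may assume that $\xi_a$ is transversal and that $a$ collides with $b$. The points of $Q_a$ stay distinct, so there are four possibilities.

- **(I) $a'$ collides with no point of $Q_a$.** The only split is $\{a,b\}$, with even multiplicity $L$. The fields $\xi_c,\xi_d$ are tangent, and $\ell_a,\ell_b\le1$. So $\operatorname{ord}\Theta\ge L-2\ge0$.

- **(II) $a'$ collides with $b'$.** The splits are $\{a,b\}$ and $\{a',b'\}$, with multiplicities $L,L'\ge1$, and $\sum\ell_x\le4$. By (7), both $\Delta_{abc}$ and $\Delta_{abd}$ vanish on $E$, which the table does not count. So $\operatorname{ord}\Theta\ge L+L'+2-4\ge0$.

- **(III) $a'$ collides with $b$.** The split $\{a,a',b\}$ has multiplicity $L\ge1$. It may contain one two-point split, of multiplicity $L'\ge0$. The fields $\xi_b,\xi_c,\xi_d$ are tangent. So $\operatorname{ord}\Theta\ge2L+L'-2\ge0$.

- **(IV) $a'$ collides with a point of a third face.** There are two splits of type 1100, both of even multiplicity. The fields $\xi_b,\xi_c,\xi_d$ are tangent. So $\operatorname{ord}\Theta\ge4-2>0$.

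This proves Step 2.

**Step 3: the contradiction.**

By Steps 1 and 2, $\Theta$ is nonzero and has order zero on every section. So every estimate above is an equality. On a section without splits, all factors of $\Theta$ have order zero. Every other section is a minimal instance of (I), (II) or (III). With $\{x,y,z,w\}=\{a,b,c,d\}$, its nonzero orders are as follows.

| Type | Order $1$ | Order $-1$ | Order $-2$ |
|---|---|---|---|
| I | $N_x,\ N_y,\ s_{xy}$ | | |
| II | $s_{xy},\ \Delta_{xyz},\ \Delta_{xyw}$ | | |
| III | $N_y$ | $s_{xz},\ s_{xw},\ \Delta_{xyz},\ \Delta_{xyw},\ \Delta_{xzw}$ | $N_x$ |

In type III, $\xi_x$ is transversal and the other three fields are tangent. This type occurs, because one of the six sines is not fibre-constant and so has a pole.

Suppose that $N_d$ has no pole. Then it has no zero, so $x,y\in\{a,b,c\}$ on every section of type I or III. The function
$$N_aN_bN_c\,\Delta_{abc}^2\big/(s_{ab}s_{ac}s_{bc})^2$$
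then has order $-1$ on sections of type III and order zero elsewhere. This is impossible for an elliptic function.

By symmetry, every $N_x$ therefore has a pole, on some section $u=\sigma_x(\lambda)$. Put $u_x=u-\sigma_x$. Then $\xi_yu_x=0$ for $y\ne x$, while $g_x=\xi_xu_x$ is nonzero and fibre-constant. So the $u_x$ are generically local coordinates, and the fields $\xi_x/g_x=\partial/\partial u_x$ commute.

Take a section of type III, say with $x=a$ and $y=b$. Use a coordinate in which $c,c',d$ are constants. Then $\xi_a$ annihilates $b$ and $b'$. By commutativity it annihilates $N_b/g_b^2$. But this function has order $1$ on a section to which $\xi_a$ is transversal, contradicting $(**)$.

### 5.4 The case where some $\xi_x$ is zero

Say $\xi_d=0$, that is, $\Omega_{abc}=0$. Then the differentials of any three cross-ratios of $Q_d=\{a,a',b,b',c,c'\}$ have zero wedge product. Use a coordinate in which $b,b',c$ are constants.

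**Step 1: the function**
$$h=\frac{s_{ab}}{s_{ad}}\;\xi_a\log\frac{a-b}{a-b'}$$
**is fibre-constant.**

Write $z=d$ and $z'=d'$. For fixed $n_b,n_c$, the form $\mathrm d\cos\varphi_{bd}\wedge\mathrm d\cos\varphi_{cd}$ is $\pm\Delta_{bcd}$ times the area form of the unit sphere at $n_d$. Hence
$$\Omega_{bcd}=\text{const}\cdot\frac{\mathrm d\varphi_{bc}\wedge\mathrm dz\wedge\mathrm dz'}{s_{bd}\,s_{cd}\,(z-z')^2}.$$
Fix a section $E$. Choose $p,q\in\{b,b',c,c'\}$ adapted to $a$, and put
$$\beta=\mathrm d\log\frac{a-p}{a-q}\wedge\mathrm d\varphi_{bc}.$$
The point $c'$ is a function of $\varphi_{bc}$, and $\beta\wedge\mathrm dr=0$ for every $r\in Q_d$. We may therefore apply (13) to $a,z,z'$. This gives
$$h\nu=\text{const}\cdot\frac{U_d}{s_{ad}s_{bd}s_{cd}}\cdot s_{ab}\,\frac{[a;p,q]}{[a;b,b']}\cdot\beta\wedge\mathrm d\log r_1\wedge\mathrm d\log r_2\tag{15}$$
for certain meromorphic functions $r_1,r_2$.

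A wedge of logarithmic differentials has at most a simple pole. Also
$$\mathrm d\varphi_{bc}=-i\,\mathrm d\log e^{i\varphi_{bc}}=s_{bc}\,\mathrm d\log\tan(\varphi_{bc}/2).$$
Using the second expression when $s_{bc}$ vanishes on $E$, and the first otherwise, we obtain
$$\operatorname{ord}h\ge-1+\sum_SL_S(\rho_S+\rho'_S),\tag{16}$$
where
$$\rho_S=o_S(U_d)-\tfrac12o_S(s_{ad}^2s_{bd}^2s_{cd}^2),\qquad\rho'_S=\tfrac12o_S(s_{ab}^2)+\epsilon_S+\tfrac12\mathbf 1_{m_b=m_c=1}.$$
Here $\epsilon_S=o_S([a;p,q]/[a;b,b'])$. By adaptedness, it equals $1$ if one side contains $b,b'$ and the other contains $a$ and at least one of $c,c'$. Otherwise it is $0$.

Formulas (12) and (14) give the following bounds, for every position of $d,d'$. The first column is a smaller side of the split restricted to $Q_d$.

| Restricted side | $\rho_S\ge$ | $\rho'_S\ge$ |
|---|---|---|
| at most one point | 1/2 | 0 |
| $\{a,a'\}$ | 1 | −1 |
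| $\{b,b'\}$ or $\{c,c'\}$ | 1 | 0 |
| $\{a',c\}$ or $\{a',c'\}$ | 0 | 0 |
| any other two points | 0 | 1/2 |
| both points of a face and one more | 1/2 | 0 |
| one point of each face | −1/2 | 1 |

So the sum in (16) is nonnegative. If it is positive, then $\operatorname{ord}h\ge0$. If no split occurs, $h$ is regular by $(**)$.

In the remaining case, all splits restrict to $\{a,a'\}$, $\{a',c\}$ or $\{a',c'\}$, and the scalar factor in (15) has order zero. The five points $a,b,b',c,c'$ stay distinct, so $\beta$ is regular along $E$. Some cross-ratio $r$ of $Q_d$ has nonzero order. Taking the residue of $\beta\wedge\mathrm d\log r=0$ gives $\beta|_E=0$. So the residue of (15) vanishes, and again $h$ is regular.

Thus $h$ has no poles, which proves Step 1. The same conclusion holds after permuting $a,b,c$ or interchanging $a$ and $a'$.

**Step 2: the contradiction.**

Let $A_a,A_b,A_c$ be the angles of the spherical triangle with vertices $n_a,n_b,n_c$. Thus
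$$\cos A_a=\frac{\cos\varphi_{bc}-\cos\varphi_{ab}\cos\varphi_{ac}}{s_{ab}s_{ac}},\qquad\sin A_a=\frac{\Delta_{abc}}{s_{ab}s_{ac}}\ne0 .$$
Suppose $\xi_a\ne0$. Interchanging $a$ and $a'$ if necessary, we have $h\ne0$. Divide $h$ by its analogue with $b$ and $c$ interchanged. By (6), the square of this ratio is
$$k=\frac{(a'-b)(a'-b')(a-c)(a-c')}{(a-b)(a-b')(a'-c)(a'-c')}.$$
By (8), $4\cos^2A_a=k+2+k^{-1}$. Hence $A_a$ is fibre-constant whenever $\xi_a\ne0$.

By $(*)$ we may assume that $\xi_a,\xi_b\ne0$, and that either $\xi_c\ne0$ or $\varphi_{ab}$ is constant. The cosine law
$$\cos A_c=-\cos A_a\cos A_b+\sin A_a\sin A_b\cos\varphi_{ab}$$
shows that in both cases all three $A_x$ are fibre-constant. Their sines are nonzero. So the same law and its permutations show that $\varphi_{ab},\varphi_{ac},\varphi_{bc}$ are fibre-constant.

The cross-ratios of $Q_d$ are then fibre-constant. So are their derivatives along $\xi_a$, since $\xi_a$ has fibre-constant coefficients. As $h$ is nonzero and fibre-constant, $s_{ad}$ is fibre-constant. The same holds for $s_{bd}$.

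Finally, (3) is quadratic in $\cos\varphi_{cd}$ with leading coefficient $-s_{ab}^2\ne0$. So $\varphi_{cd}$ is fibre-constant too. This contradicts $\partial_u\theta\not\equiv0$ and completes the proof of Theorem 1. ∎
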